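\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\mt}{\tilde m}
\newcommand{\eps}{\epsilon}
\newcommand{\TeV}{\mathrm{TeV}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\begin{document}

\begin{center}
{\Large $b\to s\gamma$ in the left-right supersymmetric model\\[3pt]
to all orders in the chiral enhancement}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
We calculate the chirally enhanced part of the $b\to s\gamma$ amplitude in the left-right supersymmetric model, and sum the corrections enhanced by $m_t/m_b$ or $\tan\beta$ to all orders. The result is in closed form and includes gluinos, charginos, neutralinos and charged Higgs bosons. For flavor-blind squark masses, the new contributions to the two photon helicities are equal up to a sign, however strongly parity is broken in the spectrum. Even with universal soft terms, gluino and wino loops are enhanced by $m_t/m_b$. For a diagonal Higgsino mass matrix and a common mass of the particles in these loops, present data require that mass to exceed about 2 TeV, independently of $\tan\beta$. We also constrain intergenerational squark mixing, where the resummation changes the effect of right-handed mixing by about 70\% even at small $\tan\beta$.
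\end{quote}

\noindent PACS numbers: 12.60.Jv, 12.60.Cn, 13.20.He

\section{Introduction}

Radiative $B$ decays now test the Standard Model (SM) at the level of a few per cent. For $E_\gamma>1.6$ GeV, the experimental average and the latest next-to-next-to-leading order prediction are \cite{misiak}
\begin{align}
BR(B\to X_s\gamma)&=(3.49\pm0.19)\times10^{-4},\\
BR(B\to X_s\gamma)_{SM}&=(3.54\pm0.14)\times10^{-4}.
\end{align}
With the errors added in quadrature, the room left for new physics at two standard deviations is
\begin{equation}
-0.42<\xi<0.52,\qquad \xi\equiv10^4\,(BR_{SM}-BR). \label{range}
\end{equation}
The ratio of the right- and left-handed photon amplitudes in $B\to K^*\gamma$ has also been measured, with ${\rm Re}(A_R/A_L)=0.05\pm0.05$ \cite{lhcb}.

In the left-right supersymmetric (LRSUSY) model, $b\to s\gamma$ was calculated by Frank and Nie \cite{fn}. They worked at one loop with tree-level Yukawa couplings, and took the squark $F$-terms to be flavor diagonal, as in the minimal supersymmetric standard model (MSSM). With universal soft terms they found that squark masses of 100--200 GeV were allowed, and that the rate was insensitive to squarks above about 500 GeV. Fixed-order matching conditions are available for general models \cite{generic}. In the MSSM, however, fixed order is insufficient at large $\tan\beta$, where the threshold corrections to the down-quark masses \cite{threshold} must be resummed \cite{resum1,resum2}. We know of no such calculation for LRSUSY. There it is needed even at small $\tan\beta$, because the top Yukawa coupling also acts on the down quarks.

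Several ingredients of our analysis are known. The flavor-violating $F$-term was written down by Zhang, An and Ji in a study of kaon mixing \cite{zaj}. Babu, Dutta and Mohapatra used threshold corrections to generate the quark mixing in LRSUSY, and noted that $b\to s\gamma$ limits double mass insertions \cite{bdm}. Flavor-changing Higgsinos were considered for $\mu\to e\gamma$ in Ref.~\cite{cfkp}, and an enhancement of dipole moments by the $\mu$-terms of four Higgs doublets was used for the muon in Ref.~\cite{aggh}. In the non-supersymmetric left-right model, $W_L$--$W_R$ mixing and charged Higgs bosons give $m_t/m_b$-enhanced amplitudes of both helicities \cite{lr}. The method of resummation is that of Refs.~\cite{resum1,resum2}.

In this paper we obtain the chirally enhanced LRSUSY amplitude to all orders in the enhancement, Eqs.~(\ref{general}) and (\ref{main}). We show that for flavor-blind squark masses it obeys a parity relation, Eq.~(\ref{parity}), which survives the breaking of parity in the gaugino, squark and Higgs masses. We then derive a bound on the spectrum, Eq.~(\ref{bound}), which needs no parameter scan.

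Sec.~2 gives the model and its mass matrices. The amplitudes are derived and resummed in Sec.~3. In Sec.~4 we compare them with the data, first for universal soft terms and then with squark mixing. Sec.~5 contains our conclusions, and the loop integrals are treated in the Appendix.

\section{The Model}

The electroweak group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with couplings $g_L,g_R,g_V$. The $U(1)$ charge is $(B-L)/2$. Each of the two bidoublets consists of a pair of MSSM-like doublets $(H_u^a,H_d^a)$, $a=1,2$. In the sign conventions of Ref.~\cite{martin}, their renormalizable superpotential is
\begin{equation}
W=u^cY_a\,Q\cdot H_u^a-d^cY_a\,Q\cdot H_d^a+\mu_{ab}\,H_u^a\cdot H_d^b . \label{W}
\end{equation}
$SU(2)_R$ makes $\mu$ symmetric. Parity makes it real and makes the $Y_a$ and the trilinear soft terms Hermitian \cite{parity}. We impose these conditions at the matching scale. We take the gaugino masses and vacuum expectation values (VEVs) to be real, and neglect non-renormalizable couplings of the bidoublets. We do not assume $g_L=g_R$, nor equal soft masses in the left and right sectors.

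The triplets $\Delta_R,\delta_R$ have a supersymmetric mass $M_\Delta$ and VEVs $v_R,\bar v_R$. The doublet VEVs form two real two-component vectors,
\begin{equation}
\kappa_a=\langle H_u^{0a}\rangle,\qquad \kappa'_a=\langle H_d^{0a}\rangle,\qquad
|\kappa|=v_u=v\sin\beta,\qquad|\kappa'|=v_d=v\cos\beta ,
\end{equation}
with $v=174$ GeV and $\tan\beta>1$. At tree level the quark mass matrices are $M_u=Y\cdot\kappa$ and $M_d^0=Y\cdot\kappa'$. All new particles are taken to be heavy compared with $v$.

To lowest order in $v$, the charged scalars $(H_u^{+a},H_d^{-a*})$ have the squared-mass matrix
\begin{equation}
\cH=\begin{pmatrix}S-D_R&B\\ B&S+D_R\end{pmatrix}. \label{H}
\end{equation}
Here $S$ and $B$ are real symmetric $2\times2$ matrices, and the number $D_R\propto g_R^2(v_R^2-\bar v_R^2)$ is the $SU(2)_R$ $D$-term. The Goldstone boson $e=(\kappa,-\kappa')/v$ is a zero mode. We call the other eigenvalues $M_i^2$, $i=1,2,3$, and the smallest of them $M_H^2$. Meson mixing requires the flavor-changing scalars to have masses of order 10 TeV or more \cite{fcnh}.

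\subsection{Charginos}

With rows $(\lambda_L^-;\lambda_R^-,\tilde\delta_R^-;\tilde H_d^{-a})$ and columns $(\lambda_L^+;\lambda_R^+,\tilde\Delta_R^+;\tilde H_u^{+a})$, the chargino mass matrix is
\begin{equation}
X=\begin{pmatrix}
M_L&0&0&g_L\kappa^T\\
0&M_R&\sqrt2g_Rv_R&g_R\kappa'^T\\
0&\sqrt2g_R\bar v_R&M_\Delta&0\\
g_L\kappa'&g_R\kappa&0&\mu
\end{pmatrix}. \label{X}
\end{equation}
We diagonalize the central $2\times2$ block exactly, as $O^-{\rm diag}(\hat m_r)\,O^{+T}$ with $O^\pm$ orthogonal. The entries containing $\kappa$ or $\kappa'$ are treated to first order.

\subsection{Neutralinos}

In the basis $(\lambda_L^3,\lambda_R^3,\lambda_V,\tilde\Delta_R^0,\tilde\delta_R^0)$ the mass matrix is
\begin{equation}
\cN=\begin{pmatrix}
M_L&0&0&0&0\\
0&M_R&0&-\sqrt2g_Rv_R&\sqrt2g_R\bar v_R\\
0&0&M_V&\sqrt2g_Vv_R&-\sqrt2g_V\bar v_R\\
0&-\sqrt2g_Rv_R&\sqrt2g_Vv_R&0&-M_\Delta\\
0&\sqrt2g_R\bar v_R&-\sqrt2g_V\bar v_R&-M_\Delta&0
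\end{pmatrix},
\end{equation}
with real eigenvectors $N_r$ and signed eigenvalues $m_r$. Further triplet self-couplings, added to stabilize the vacuum, would only change the numerical values of $\hat m_r$, $O^\pm$, $m_r$ and $N_r$. The couplings of $d$, $d^c$ and $H_u^0$ to these five states are
\begin{equation}
g_d=(-\tfrac12g_L,0,\tfrac16g_V,0,0),\qquad g_c=(0,\tfrac12g_R,-\tfrac16g_V,0,0),\qquad g_H=g_d+g_c .
\end{equation}
The neutral Higgsinos have the Dirac mass matrix $-\mu$. They mix with the five states through $\sqrt2\,g_H(\kappa\cdot\tilde H_u^0-\kappa'\cdot\tilde H_d^0)$.

\subsection{Squarks}

Let $s_L,s_U,s_D$ be the squared-mass matrices of $\tilde Q,\tilde u_R,\tilde d_R$ at $v=0$, including the $D$-terms. For trilinear couplings $AY_a$, Eq.~(\ref{W}) gives the left-right blocks
\begin{equation}
T_d=Y\cdot(A\kappa'-\mu\kappa),\qquad T_u=Y\cdot(A\kappa-\mu\kappa'). \label{T}
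\end{equation}
Following Ref.~\cite{fn}, we call the model \emph{constrained} if Eq.~(\ref{T}) holds and $s_{L,U,D}$ are flavor blind. In the \emph{unconstrained} model the third generation may be split from the other two and may mix with the second, and $T_{u,d}$ may contain further Hermitian terms.

Even in the constrained model, $T_d$ is proportional to $M_d^0$ only if $\mu\kappa\parallel\kappa'$, and $T_u$ to $M_u$ only if $\mu\kappa'\parallel\kappa$. For independent $\kappa,\kappa'$, the two conditions make $\mu$ off-diagonal in the basis $(\kappa,\kappa')$, and hence traceless. Flavor-diagonal $F$-terms are therefore a special case. For $\kappa=(v_u,0)$ and $\kappa'=(0,v_d)$, the matrix $T_d$ contains the term $-\mu_{11}M_u$ of Ref.~\cite{zaj}.

The squark masses are also tied to the Higgs masses, since $s_U-s_D=2D_R$. The unit vector $e'=(\kappa',-\kappa)/v$ satisfies $e'^T\cH e'=e^T\cH e+2D_R|\cos2\beta|$ and $e\cdot e'=2\kappa\cdot\kappa'/v^2$. Because $\cH e=0$,
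\begin{equation}
(s_U-s_D)\,|\cos2\beta|\ \ge\ M_H^2\left[1-(2\kappa\cdot\kappa'/v^2)^2\right]. \label{split}
\end{equation}
The $D$-term that makes the extra scalars heavy (cf.\ Ref.~\cite{fghrsw}) thus makes $\tilde u_R$ heavy as well.

\section{Supersymmetric contributions to $b\to s\gamma$}

We use ${\cal H}_{eff}=-(\lambda_t/v^2)\sum_p(C_pQ_p+C_p'Q_p')$, with $\lambda_t=V_{tb}V_{ts}^*$ and
\begin{equation}
Q_7=\eps\,e\,m_b\,\bar s_L\sigma^{\mu\nu}b_RF_{\mu\nu},\qquad
Q_8=\eps\,g_sm_b\,\bar s_L\sigma^{\mu\nu}T^Ab_RG^A_{\mu\nu},\qquad \eps=\frac1{16\pi^2}.
\end{equation}
The primed operators have $L\leftrightarrow R$. The SM coefficients are negative, and $\Delta C_p^{(\prime)}$ denotes the new contributions. Integrating out the heavy particles, of typical mass $\mt$, gives
\begin{equation}
{\cal L}=-\bar d_LM\,d_R+\eps\,\bar d_L\sigma^{\mu\nu}\big(eK^7F_{\mu\nu}+g_sK^8T^AG^A_{\mu\nu}\big)d_R+H.c.,
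\qquad M=M_d^0+\eps K^0, \label{L}
\end{equation}
where $K^0,K^7,K^8$ are matrices in generation space.

We count $\eps$ and $m_b/v$ as small quantities of the same order, with all couplings at most of order one. The \emph{chirally enhanced} terms of $\Delta C_p^{(\prime)}$ are those of order
\begin{equation}
\frac{v^2}{\mt^2}\,\frac{v}{m_b}\left(\frac{\eps v}{m_b}\right)^{\ell},\qquad \ell=0,1,2,\dots \label{count}
\end{equation}
This covers enhancement by $m_t/m_b$ and by $\tan\beta$. As in the MSSM \cite{resum1,resum2}, one-loop matching determines all these terms. Matching coefficients are polynomial in the light masses. In terms of the $Y_a$, an irreducible $\ell$-loop graph therefore contributes $O(\eps^\ell v)$ to a mass, $O(\eps^\ell v/\mt^2)$ to a dipole, and $O(\eps^\ell)$ to a kinetic term. Inverse powers of $m_b$ arise only from the normalization of $Q_p$, and from matching $M$ to the observed masses and mixings. Two-loop graphs, wave-function factors, corrections to $M_u$ and chirality flips on an external leg each cost an uncompensated factor $\eps$ or $m_b/v$.

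We thus need the one-loop graphs in which a single factor of $v$ flips the chirality inside the loop. A fermion of mass $m$ and a scalar of squared mass $s$, with couplings $y_L$ to $d_L$ and $y_R$ to $d_R$, give $K^p=y_Ly_Rf^p(m,s)$. Here $f^p=m\,\varphi^p(m^2,s)$ and \cite{leveille}
\begin{equation}
\varphi^0=\int_0^1\!dx\,\ln\cD,\qquad
\varphi^{7,8}=-\frac12\int_0^1\!dx\,\frac{x\,[q_Fx-q_S(1-x)]}{\cD},\qquad
\cD(m,s)=xm^2+(1-x)s. \label{phi}
\end{equation}
The argument of the logarithm is in units of the squared matching scale. The charges $(q_F,q_S)$ of the fermion and the scalar are
\begin{center}
\begin{tabular}{c|cccc}
&gluino ($\tilde g$)&chargino ($C$)&neutralino ($N$)&Higgs ($H$)\\ \hline
$p=7$&$(0,-\frac13)$&$(-1,\frac23)$&$(0,-\frac13)$&$(\frac23,-1)$\\[2pt]
$p=8$&$(\frac98,-\frac18)$&$(0,1)$&$(0,1)$&$(1,0)$
\end{tabular}
\end{center}
We omit the index $p$ in equations that hold for $p=0,7,8$. We write $f(m;s,s')=[f(m,s)-f(m,s')]/(s-s')$, and define two functions of the matrix $\mu$,
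\begin{equation}
E(m,s)=\frac{\mu f(m,s)-mf(\mu,s)}{m^2-\mu^2},\qquad
E'(m,s)=\frac{mf(m,s)-\mu f(\mu,s)}{m^2-\mu^2}. \label{E}
\end{equation}

In a superpartner loop, the factor $v$ comes from $T_d$, from $T_u$, or from gaugino--Higgsino mixing. The remaining graphs need a $\lambda_L^+\lambda_R^-$ or $\tilde H_d^0\tilde H_d^0$ propagator, and these start at order $v^2$. In a Higgs loop it comes from the quark mass, so only charged scalars matter. In the basis where $s_{L,U,D}$ are diagonal, the vertices and the expansion given in the Appendix yield
\begin{align}
K_{ij}={}&(T_d)_{ij}\,G(s_{Li},s_{Dj})+(Y_a)_{ij}\big[w_a^L(s_{Li})+w_a^R(s_{Uj},s_{Dj})\big]\nonumber\\
&+\sum_{k,l}(Y_a)_{ik}(T_u^\dagger)_{kl}(Y_b)_{lj}\,h_{ab}(s_{Uk},s_{Ll})+(Y_aM_u^\dagger Y_b)_{ij}\,\eta_{ab}, \label{K}
\end{align}
with the gluino, chargino and neutralino terms
\begin{align}
G&=-\tfrac83g_s^2f_{\tilde g}(m_{\tilde g};s_L,s_D)+2\sum_r(g_d\cdot N_r)(g_c\cdot N_r)f_N(m_r;s_L,s_D), \label{G}\\
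h&=f_C(\mu;s_U,s_L),\\
w^L&=-g_L^2\,[E_C\kappa+E_C'\kappa'](M_L,s_L)-2\sum_r(g_d\cdot N_r)(g_H\cdot N_r)[E_N\kappa+E_N'\kappa'](m_r,s_L), \label{wL}\\
w^R&=-g_R^2\sum_rO^-_{1r}\,[O^+_{1r}E_C\kappa+O^-_{1r}E_C'\kappa'](\hat m_r,s_U)\nonumber\\
&\quad-2\sum_r(g_c\cdot N_r)(g_H\cdot N_r)[E_N\kappa+E_N'\kappa'](m_r,s_D). \label{wR}
\end{align}

The last term of Eq.~(\ref{K}) is the charged Higgs loop. It must be kept even for very heavy scalars, since its contribution to $K^0$ does not decouple. With $F(s)=\varphi_H(m_t^2,s)$, its coefficient is the upper right block of $F(\cH)(1-ee^T)$. This block is not symmetric in general, because $D_R$ breaks parity. Its antisymmetric part, however, is never chirally enhanced.

To see this, let $P(s)=P_0+P_1s+P_2s^2$ interpolate $F$ at the three eigenvalues $M_i^2$. Acting on each eigenvector shows that
\begin{equation}
F(\cH)(1-ee^T)=P(\cH)-P_0\,ee^T .
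\end{equation}
The upper right blocks of $\cH$ and $\cH^2$ are $B$ and $SB+BS$, in which $D_R$ has cancelled. The block we need is therefore $\eta_{ab}+P_0\,\kappa_a\kappa_b'/v^2$, where
\begin{equation}
\eta=P_1B+P_2(SB+BS) \label{eta}
\end{equation}
is real and symmetric. The second piece adds $P_0M_u^2M_d^0/v^2$ to $K$. Now $M_d^0=M-\eps K^0=O(m_b)$, and $P_0$ is of the order of $F(M_H^2)$ (see the Appendix), so this piece lies outside Eq.~(\ref{count}).

The only other enhanced term is the known one from $W_L$--$W_R$ mixing \cite{lr}. In the limit $m_c\to0$ it is a real multiple of $M_u$, so it can be absorbed into $w^L$ without affecting what follows. It vanishes for $\kappa\cdot\kappa'=0$, and we do not reproduce it.

Suppose now that $s_{L,U,D}$ are flavor blind, though not necessarily equal. Then $G$ and $w^{L,R}$ are real and flavor blind, and $h$ and $\eta$ are real and symmetric. Since $Y_a$, $M_u$ and $T_{u,d}$ are Hermitian, so are $K^0,K^7,K^8$ and $M$. A single unitary matrix therefore diagonalizes $M$, and it leaves $K^{7,8}$ Hermitian. Reversing the signs of $\kappa'$, $\mu$ and $B$ reverses $M$ and $K$, so we may take the $b$ eigenvalue to be positive. Let $\sigma=\pm1$ be the sign of the $s$ eigenvalue, which is removed by $s_R\to\sigma s_R$. As $\Delta C_p\propto K^p_{sb}$ and $\Delta C_p'\propto\sigma K^{p*}_{bs}$, we find, to all orders in Eq.~(\ref{count}),
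\begin{equation}
\Delta C_7'=\sigma\,\Delta C_7,\qquad \Delta C_8'=\sigma\,\Delta C_8 . \label{parity}
\end{equation}
This holds for arbitrary $v_R$, $\bar v_R$, $M_L/M_R$ and $g_L/g_R$. Equal left and right quark mixing matrices correspond to $\sigma=1$.

Since QCD conserves parity, Eq.~(\ref{parity}) implies that $A_L-\sigma A_R$ keeps its SM value in $B\to K^*\gamma$. In terms of the asymmetry $A_T^{(2)}=2\,{\rm Re}(A_LA_R^*)/(|A_L|^2+|A_R|^2)$ measured in Ref.~\cite{lhcb}, this gives the sum rule
\begin{equation}
\Gamma(B\to K^*\gamma)\,\big(1-\sigma A_T^{(2)}\big)=\Big[\Gamma(B\to K^*\gamma)\,\big(1-\sigma A_T^{(2)}\big)\Big]_{SM}. \label{sumrule}
\end{equation}

We next carry out the resummation, first for the unconstrained model. Rotate the bidoublets so that $\kappa=(v_u,0)$. Neglecting $m_c/m_t$, we can choose $Y_1={\rm diag}(0,0,y_t)$ with $y_t=m_t/v_u$, and take the second axis along the strange quark at lowest order. Define
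\begin{equation}
y_b=(Y_2)_{33},\qquad n=(Y_2)_{23},\qquad y=(y_t,y_b).
\end{equation}
We work to first order in the mixing with the third generation and neglect $m_s/m_b$. The left and right rotation angles are then $M_{23}/M_{33}$ and $M_{32}^*/M_{33}$. The measured mass and mixing impose
\begin{equation}
M_{33}=y\cdot\kappa'+\eps K^0_{33}=m_b,\qquad M_{23}=-\lambda_tm_b . \label{match}
\end{equation}
The first condition is at most cubic in $y_b$. We take the root that tends to the tree-level value as $\eps\to0$. The off-diagonal elements of Eq.~(\ref{K}) have the form
\begin{equation}
K_{23}=z_Ln+\rho_L,\qquad K_{32}^*=z_Rn+\rho_R,
\end{equation}
where $\rho_{L,R}$ collect the terms linear in the soft intergenerational mixing. The second condition then gives
\begin{equation}
n=-\frac{\lambda_tm_b+\eps\rho_L^0}{\kappa_2'+\eps z_L^0}. \label{n}
\end{equation}
Rotating the dipole matrices to the mass basis, we obtain
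\begin{align}
\Delta C_p&=\frac{v^2}{\lambda_tm_b}\Big[z_L^pn+\rho_L^p+\lambda_tK^p_{33}\Big],\nonumber\\
\Delta C_p'&=\frac{\sigma v^2}{\lambda_tm_b}\Big[z_R^pn+\rho_R^p-\frac{(\kappa_2'+\eps z_R^0)\,n+\eps\rho_R^0}{m_b}\,K^p_{33}\Big]. \label{general}
\end{align}
No expansion in $\eps v/m_b$ or $\eps\tan\beta$ has been made.

In the constrained model these expressions simplify. Define the two-component vectors
\begin{equation}
z=G\,(A\kappa'-\mu\kappa)+w^L+w^R+\big[y\cdot(A\kappa-\mu\kappa')\big]\,h\,y+m_t\,\eta\,y,
\qquad k=\kappa'+\eps z^0 . \label{z}
\end{equation}
In $K_{33}$ each flavor matrix is replaced by its 33 element, so $K_{33}=y\cdot z$. In $K_{23}$ the leftmost factor must be $(Y_2)_{23}$, so $z_L=z_2$ and $\rho_L=0$. Eq.~(\ref{match}) becomes $y\cdot k=m_b$ and $n=-\lambda_t(y\cdot k)/k_2$. The explicit terms in $y_b$ cancel in Eq.~(\ref{general}), which leaves
\begin{equation}
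\boxed{\ \Delta C_p=\sigma\Delta C_p'=\frac{m_t}{m_b}\,\frac{v^2}{v_u}\left(z_1^p-\frac{k_1}{k_2}\,z_2^p\right),\qquad y_tk_1+y_bk_2=m_b .\ } \label{main}
\end{equation}

Finally, we evolve the coefficients from the superpartner scale to $\mu_0=160$ GeV at leading order with six flavors \cite{resum1}. With $\eta_s=\alpha_s(\mt)/\alpha_s(\mu_0)$,
\begin{equation}
\Delta C_7(\mu_0)=\eta_s^{16/21}\Delta C_7+\tfrac83\big(\eta_s^{14/21}-\eta_s^{16/21}\big)\Delta C_8,\qquad
\Delta C_8(\mu_0)=\eta_s^{14/21}\Delta C_8 .
\end{equation}
To linear order in the new contributions, the branching ratio is given by \cite{misiak}
\begin{equation}
\xi=8.51\,\Delta C_7(\mu_0)+2.16\,\Delta C_8(\mu_0). \label{xi}
\end{equation}

\section{Numerical results}

All numbers below follow by substitution in the closed formulas. We use rounded running parameters at 2 TeV: $g_s^2=1.04$, $g_L^2=0.40$, $m_t=145$ GeV, $m_t/m_b=60$, $\lambda_t=-0.041$ and $\eta_s=0.083/0.109$. Then
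\begin{equation}
\xi=6.91\,\Delta C_7+2.29\,\Delta C_8,\qquad \frac{m_t}{m_b}v^2=1.82\ \TeV^2,\qquad \eps\,\frac{m_t}{m_b}=0.38 .
\end{equation}

For comparison with Ref.~\cite{fn} we take $\kappa=(v_u,0)$, $\kappa'=(0,v_d)$ and $\mu_{ab}=\mu\,\delta_{ab}$. This vacuum is realized by
\begin{equation}
S={\rm diag}(M_A^2\cos^2\beta+D_R,\ M_A^2\sin^2\beta-D_R),\qquad B_{12}=M_A^2\sin\beta\cos\beta,\qquad B_{11}=B_{22}=0,
\end{equation}
and all $M_i^2$ are positive for $0<2D_R<M_A^2|\cos2\beta|$. With this choice $\eta$ is off-diagonal, with $\eta_{12}=[F(M_A^2)-P_0]\sin\beta\cos\beta$. The Higgs loop is then proportional to $Y_2v_d$ and is not enhanced.

We take $M_H$, $g_Rv_R$ and $g_R\bar v_R$ to be much larger than $|A|$, $|\mu|$, the soft gaugino masses, $\sqrt{s_L}$ and $\sqrt{s_D}$. By Eq.~(\ref{split}), $s_U>M_H^2$. The Higgsino--stop loop and the $\lambda_R^\pm$ loop both contain $\tilde u_R$, so they are suppressed by $1/M_H^2$, up to logarithms. The $Z_R$ gaugino decouples, and we drop the bino terms, which are a few per cent of the total for comparable masses.

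This spectrum requires the soft masses of $\tilde Q$ and $\tilde Q^c$ to differ, and to be adjusted against the $D$-terms. If they are equal, $\tilde Q$ is heavy too, and the constraints below are met automatically.

\subsection{The constrained LRSUSY}

Under these conditions $z_2$ is proportional to $v_d$ and $k_1=O(\eps v)$, so only $z_1$ survives in Eq.~(\ref{main}). Inserting Eq.~(\ref{phi}) in Eqs.~(\ref{G}) and (\ref{wL}) gives
\begin{align}
\Delta C_7&=\frac{m_t}{m_b}v^2\mu\int_0^1\!dx\left[\frac{\frac49g_s^2m_{\tilde g}\,x(1-x)^2}{\cD(m_{\tilde g},s_L)\cD(m_{\tilde g},s_D)}+\frac{\frac14g_L^2M_L\,x^2(1+x)}{\cD(M_L,s_L)\cD(\mu,s_L)}\right],\nonumber\\
\Delta C_8&=\frac{m_t}{m_b}v^2\mu\int_0^1\!dx\left[\frac{\frac16g_s^2m_{\tilde g}\,x(1-x)(1+8x)}{\cD(m_{\tilde g},s_L)\cD(m_{\tilde g},s_D)}+\frac{\frac34g_L^2M_L\,x^2(1-x)}{\cD(M_L,s_L)\cD(\mu,s_L)}\right]. \label{explicit}
\end{align}
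These terms depend on neither $\tan\beta$ nor $A$, and they have no counterpart in the MSSM with universal soft terms. They remain valid if the third generation is split from the others, with $s_L,s_D$ the third-generation values. The other masses enter Eq.~(\ref{general}) only through $z_{L,R}\propto v_d$.

For $m_{\tilde g},M_L>0$ every term in the brackets is positive, so there are no cancellations. Let $\mt$ be the largest of $|\mu|$, $m_{\tilde g}$, $M_L$, $\sqrt{s_L}$ and $\sqrt{s_D}$. Then $\cD\le\mt^2$, and
\begin{equation}
|\Delta C_7|\ge\frac{m_t}{m_b}\frac{v^2|\mu|}{\mt^4}\left(\frac{g_s^2m_{\tilde g}}{27}+\frac{7g_L^2M_L}{48}\right),\qquad
|\Delta C_8|\ge\frac{m_t}{m_b}\frac{v^2|\mu|}{\mt^4}\left(\frac{5g_s^2m_{\tilde g}}{36}+\frac{g_L^2M_L}{16}\right),
\end{equation}
with equality when the five masses coincide. Both coefficients have the sign of $\mu$. Hence $|\xi|\ge|\mu|(1.08\,m_{\tilde g}+0.84\,M_L)\,\TeV^2/\mt^4$, and Eq.~(\ref{range}) requires
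\begin{equation}
\mt^4\ \gtrsim\ |\mu|\,\big(2.1\,m_{\tilde g}+1.6\,M_L\big)\ \TeV^2 . \label{bound}
\end{equation}
For equal masses, $\xi=1.92\,{\rm sign}(\mu)(\TeV/\mt)^2$, so that
\begin{equation}
\mt>1.9\ \TeV\quad(\mu>0),\qquad \mt>2.1\ \TeV\quad(\mu<0).
\end{equation}
A 20\% correction to the amplitude from the neglected orders would move these limits by 10\%. Spectra with all five masses of a few hundred GeV, like those allowed in Ref.~\cite{fn}, lie far outside them.

For $\mu>0$, the quadratic terms omitted in Eq.~(\ref{xi}) bring the rate back to its SM value near $\mt\approx0.5$ TeV. By Eq.~(\ref{parity}), $A_L\approx0$ there and the photon is right-handed. This solution is excluded by $\Lambda_b\to\Lambda\gamma$, where the photon is found to be mainly left-handed \cite{lambdab}.

The resummation appears in the constrained model once $\mu_{12}\ne0$. For equal masses and any Higgsino matrix with $\mu^2=\mt^2$, we have $z\propto\mu\kappa$ up to terms proportional to $v_d$. Eq.~(\ref{main}) then becomes
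\begin{equation}
\Delta C_p=\frac{m_t}{m_b}\,\frac{v^2\mu_{11}}{\mt^3}\,\frac{a^p}{1+\eps\,a^0(\mu_{12}/\mt)\tan\beta},
\end{equation}
with $a^p$ given in Table~\ref{tab} and $\eps a^0=0.0069$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|ccc}
$p$&$a^p$&$b_L^p$&$b_R^p$\\ \hline
0&$\frac43g_s^2-\frac34g_L^2$&$-\frac49g_s^2+\frac14g_L^2$&$-\frac49g_s^2$\\
7&$\frac1{27}g_s^2+\frac7{48}g_L^2$&$-\frac1{45}g_s^2-\frac1{15}g_L^2$&$-\frac1{45}g_s^2$\\
8&$\frac5{36}g_s^2+\frac1{16}g_L^2$&$-\frac7{120}g_s^2-\frac1{20}g_L^2$&$-\frac7{120}g_s^2$
\end{tabular}
\caption{Loop coefficients for equal masses, derived in the Appendix. The $g_s^2$ part of $a^p$ is denoted by $a^p_{\tilde g}$.}
\label{tab}
\end{table}

\subsection{The unconstrained LRSUSY}

We return to $\mu_{ab}=\mu\,\delta_{ab}$ with equal masses, and set $s_\mu={\rm sign}(\mu)$. We add real 23 entries $\mt^2\delta_{LL}$, $\mt^2\delta_{RR}$ and $\mt^2\delta_{LR}$ to $s_L$, $s_{U,D}$ and $T_d$. Hermiticity of $T_d$ gives $\delta_{RL}=\delta_{LR}$. For $p=7,8$, Eq.~(\ref{K}) gives
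\begin{equation}
K^p_{33}=\frac{s_\mu m_t}{\mt^2}a^p,\qquad
\rho^p_{L}=\frac{s_\mu m_t}{\mt^2}\,b^p_{L}\,\delta_{LL}-\frac{a^p_{\tilde g}}{\mt}\,\delta_{LR},\qquad
\rho^p_{R}=\frac{s_\mu m_t}{\mt^2}\,b^p_{R}\,\delta_{RR}-\frac{a^p_{\tilde g}}{\mt}\,\delta_{LR}.
\end{equation}
For $p=0$ these expressions are multiplied by $\mt^2$. With all three insertions present, Eq.~(\ref{general}) becomes
\begin{align}
\Delta C_p&=\frac{m_tv^2}{m_b\mt^2\lambda_t}\Big[s_\mu\big(a^p\lambda_t+b_L^p\delta_{LL}\big)-a^p_{\tilde g}\frac{\mt}{m_t}\delta_{LR}\Big], \label{un1}\\
\Delta C_p'&=\frac{\sigma m_tv^2}{m_b\mt^2\lambda_t}\Big[s_\mu\big(a^p\lambda_t+b_R^p\delta_{RR}\big)-a^p_{\tilde g}\frac{\mt}{m_t}\delta_{LR}-\eps\frac{m_t}{m_b}\,a^p\big(b_R^0\delta_{RR}-b_L^0\delta_{LL}\big)\Big]. \label{un2}
\end{align}
The branching ratio therefore requires
\begin{equation}
-0.42<\left(\frac{\TeV}{\mt}\right)^2\Big[s_\mu\,(1.92+23\,\delta_{LL})+180\,\frac{\mt}{\TeV}\,\delta_{LR}\Big]<0.52 .
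\end{equation}

Taken alone, $\delta_{LL}$ must lie in an interval of half-width $0.02\,(\mt/\TeV)^2$, centered near $-0.08$. In the MSSM the same term has $\tan\beta$ in place of $m_t/m_b$, so at $\tan\beta=5$ it is twelve times smaller. Extrapolated to $\mt=500$ GeV, the half-width is about $0.005$. At similar masses Ref.~\cite{fn} allowed a range of order one, and less than a factor of three of this gain is due to the narrower range in Eq.~(\ref{range}). The interval for $\delta_{LR}$ has half-width $0.003\,(\mt/\TeV)$. This width comes from the usual MSSM gluino graph \cite{ggms}, but the center is displaced by $-0.011\,s_\mu\,\TeV/\mt$.

The last term in Eq.~(\ref{un2}) is absent at one loop. It multiplies the coefficient of $\delta_{RR}$ in $\Delta C_7'$ by
\begin{equation}
1-s_\mu\,\eps\frac{m_t}{m_b}\frac{a^7b_R^0}{b_R^7}=1-0.74\,s_\mu ,
\end{equation}
and that in $\Delta C_8'$ by $1-0.49\,s_\mu$, at any $\tan\beta$. It also makes $\delta_{LL}$ contribute to the right-handed amplitude.

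The resulting limit on $\delta_{RR}$ can be estimated at leading order. With $\alpha_s(4.8\ {\rm GeV})=0.215$, one has $\Delta C_7'(4.8\ {\rm GeV})=0.51\,\Delta C_7'+0.12\,\Delta C_8'$. The SM amplitude for $B\to K^*\gamma$ corresponds to an effective $|C_7|\simeq0.38$ \cite{ps}. At two standard deviations, the measurement of $A_R/A_L$ then confines $\delta_{RR}$ to a half-width of about $0.03\,(\mt/\TeV)^2$ for $\mu<0$ and $0.1\,(\mt/\TeV)^2$ for $\mu>0$. A one-loop calculation would give $0.045\,(\mt/\TeV)^2$ for both signs.

\section{Conclusions}

We have obtained the chirally enhanced $b\to s\gamma$ amplitude of the LRSUSY model, with the corrections enhanced by $m_t/m_b$ and $\tan\beta$ summed to all orders. For flavor-blind squark masses, both photon helicities receive the same contribution up to a sign. The resulting sum rule, Eq.~(\ref{sumrule}), contains no superpartner masses. It distinguishes the model from the MSSM with universal soft terms, where $\Delta C_7'$ is negligible.

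When the flavor-changing Higgs bosons are heavy, the loops of the charged right-handed gaugino are suppressed, because $\tilde u_R$ is heavy too. The amplitude is then dominated by gluino and wino loops proportional to $\mu_{11}m_t/m_b$. For the Higgsino matrix and vacuum of Sec.~4, these probe masses of about 2 TeV, and left-handed squark mixing of a few per cent at 1 TeV.

Our formulas hold at leading order in $v^2/\mt^2$ and in the terms without chiral enhancement, for real VEVs and gaugino masses. The numerical limits depend in addition on the choices made in Sec.~4. In particular, they disappear if $\mu\kappa$ is aligned with $\kappa'$. We have not included the superpartner contributions to meson mixing, which give independent constraints.

\section*{Appendix}

Eq.~(\ref{phi}) refers to ${\cal L}=-y_L\bar d_L\psi_R\phi-y_R\phi^\dagger\bar\psi_Ld_R-m\bar\psi_L\psi_R+H.c.$ In two-component notation, the supersymmetric vertices are
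\begin{align}
-{\cal L}={}&\sqrt2g_s\,\tilde g^A\big(\tilde d_L^*T^Ad-d^cT^A\tilde d_R\big)
+\sqrt2\,(g_d\cdot\lambda)\,\tilde d_L^*d+\sqrt2\,(g_c\cdot\lambda)\,d^c\tilde d_R\nonumber\\
&+g_L\lambda_L^+\tilde u_L^*d+g_R\lambda_R^-d^c\tilde u_R
-\tilde H_u^{+a}\,\tilde u_R^*Y_ad-\tilde H_d^{-a}\,d^cY_a\tilde u_L\nonumber\\
&+\tilde H_d^{0a}\big(\tilde d_R^*Y_ad+d^cY_a\tilde d_L\big)+H.c.
\end{align}
The gluino loop has $y_Ly_R=-2g_s^2C_F$ with $C_F=4/3$. The color factors for gluon emission from the gluino and the squark are $3/2$ and $-1/6$. Dividing them by $C_F$ gives the charges listed in Sec.~3.

Summing over mass eigenstates turns $f$ into a function of the mass matrices. To first order, an off-diagonal entry of a mass matrix is multiplied by the divided difference of $f$. For squarks this gives $T_{u,d}\,f(m;s,s')$, and hence $G$ and $h$.

For fermions, let a gaugino of mass $m$ mix with $c_u\tilde H_u+c_d\tilde H_d$. The combinations $(\tilde H_u\pm\tilde H_d)/\sqrt2$ have masses $\pm\mu$, and $f$ is odd in the mass. The gaugino--$\tilde H_d$ element of $f$ is therefore
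\begin{equation}
\frac{f(m)-f(\mu)}{m-\mu}\,\frac{c_u+c_d}{2}-\frac{f(m)+f(\mu)}{m+\mu}\,\frac{c_u-c_d}{2}=E\,c_u+E'c_d .
\end{equation}
For a Dirac gaugino the same formula holds, with $c_d$ the mixing of the component at the vertex and $c_u$ that of its partner. For $\lambda_L^+$, Eq.~(\ref{X}) gives $(c_u,c_d)=g_L(\kappa,\kappa')$. For $\lambda_R^-$ the roles of $\tilde H_u$ and $\tilde H_d$ are exchanged, and eigenstate $r$ has the coefficients $g_R(O^+_{1r}\kappa,\,O^-_{1r}\kappa')$. For neutralinos, $(c_u,c_d)=\sqrt2\,(g_H\cdot N_r)(\kappa,-\kappa')$ and $\mu\to-\mu$, under which $E$ is odd and $E'$ is even. Multiplying by the vertices gives Eqs.~(\ref{wL}) and (\ref{wR}).

To bound $P_0$, note that $\varphi_H^{7,8}$ are superpositions of the functions $1/(s+t)$, $t\ge0$, with weights of one sign. For $1/(s+t)$ the interpolating polynomial has
\begin{equation}
0\le P_0=\frac1t\Big(1-\prod_i\frac{M_i^2}{M_i^2+t}\Big)\le\sum_i\frac1{M_i^2+t}.
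\end{equation}
Hence $|P_0|\le3|F(M_H^2)|$ for $p=7,8$. For $p=0$ and $s\gg m_t^2$, $F$ equals $\ln s$ up to a constant. We use $\ln s=\int_0^\infty dt\,[(1+t)^{-1}-(s+t)^{-1}]$ and the monotonicity of the expression above in each $M_i^2$. This gives $F(M_H^2)-\frac32\le P_0\le F(M_H^2)$.

At $m^2=s=1$ the derivatives of Eq.~(\ref{phi}) are
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cccc}
&$\partial_s$&$\partial_{m^2}$&$\frac12\partial_s^2$&$\partial_s\partial_{m^2}$\\ \hline
$\varphi^0$&$\frac12$&$\frac12$&$-\frac16$&$-\frac16$\\
$\varphi^{7,8}$&$\frac{q_F-q_S}{24}$&$\frac{3q_F-q_S}{24}$&$\frac{3q_S-2q_F}{120}$&$\frac{2q_S-3q_F}{60}$
\end{tabular}
\end{center}
Table~\ref{tab} follows from
\begin{equation}
a=\tfrac83g_s^2\,\partial_s\varphi_{\tilde g}-g_L^2\,\partial_{m^2}\varphi_W,\qquad
b_R=\tfrac43g_s^2\,\partial_s^2\varphi_{\tilde g},\qquad
b_L=b_R-g_L^2\,\partial_s\partial_{m^2}\varphi_W,
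\end{equation}
where $\varphi_W=\varphi_C+\frac12\varphi_N$.

Three known results check the signs and normalizations, for equal masses and one pair of Higgs doublets. The Higgs loop gives the type-II values $\Delta C_7=-7/36$ and $\Delta C_8=-1/6$ at $M_H=m_t$. The gluino loop gives $\delta m_b/m_b=\alpha_s\tan\beta/3\pi$ \cite{threshold}. With lepton charges, the wino and bino loops give $K^7=(5g_L^2+g'^2)\,m_\mu\tan\beta/48\mt^2$. This is the known anomalous moment $a_\mu=(5g_L^2+g'^2)\,m_\mu^2\tan\beta/192\pi^2\mt^2$ \cite{moroi}.

\end{document}
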